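\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}

\def\Z{\mathbb Z}
\def\F{\mathbb F_2}
\def\CP{\mathbb{CP}}
\def\T{\mathcal T}
\def\Sq{\mathrm{Sq}}
\def\St{\mathrm{St}}
\def\map{\mathrm{map}}
\def\Fix{\mathrm{Fix}}
\def\GL{\mathrm{GL}}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title{On the realization of $\pi$-finite spaces as real loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer the realization question for conjugation spaces in the class of connected $\pi$-finite spaces. Such a space is a real locus if and only if its higher homotopy groups have odd order and its fundamental group has no element of order four. In particular, the classifying space of a finite group is a real locus exactly when the Sylow $2$-subgroups are elementary abelian. It follows that certain lens spaces are not real loci, although they have the mod $2$ cohomology of one.

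Both conditions are derived from Lannes' theory of mapping spaces. The first uses polynomial functors; the second comes from comparing two involutions on a space of maps out of $B\Z/4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C=\{1,\tau\}$ be the group of order two and write $H^*X$ for the mod $2$ singular cohomology of a space $X$. The double of an unstable algebra $K$ is denoted $\Phi K$, so that $(\Phi K)^{2n}=K^n$. A space is \emph{$\pi$-finite} if it has finitely many components and finitely many non-trivial homotopy groups, all of them finite.

Conjugation spaces were introduced by Hausmann, Holm and Puppe \cite{HHP} (see Section \ref{sect:conj}). They are $C$-spaces $X$ which behave like $\CP^n$ under complex conjugation; in particular $H^*X\cong\Phi H^*X^C$. A space is a \emph{real locus} if it is weakly equivalent to the fixed point set of a conjugation space. The realization question asks which spaces are real loci \cite{PS}. Earlier work concerns complexes of low dimension or with few cells:

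\begin{thm}\cite{HH,O,PS}
Closed surfaces, closed orientable $3$-manifolds and closed simply connected smooth $4$-manifolds are real loci. So is the $2$-complex of a group presentation whose relators are squares.
\end{thm}

\begin{thm}\cite{PS}
The octonionic projective plane and Floyd's $10$-manifold are not real loci.
\end{thm}

These two counterexamples rest on Adams' Hopf invariant one theorem and on its extension by Floyd. The question remains open for arbitrary spaces. We settle it for $\pi$-finite spaces.

\begin{thm}\label{thm:main}
For a connected $\pi$-finite space $Y$, the following conditions are equivalent:
\begin{enumerate}
\item $Y$ is a real locus;
\item $\pi_nY$ has odd order for all $n\geq2$, and $\pi_1Y$ has no element of order four;
\item $Y$ is linked by mod $2$ equivalences to $B(V\rtimes K)$, for an elementary abelian $2$-group $V$ and a group $K$ of odd order;
\item for every $n$, some real locus admits an $n$-connected map to $Y$.
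\end{enumerate}
\end{thm}

Thus $BA_5$ is a real locus, whereas $B\Z/4$, $BD_8$, $B\Sigma_4$ and $K(\Z/2,2)$ are not. Condition (4) gives finite-dimensional consequences, such as the following.

\begin{cor}\label{cor:lens}
For $n$ sufficiently large, the lens space $S^{2n+1}/(\Z/4)$ is not a real locus.
\end{cor}

As an unstable algebra, the cohomology of this lens space is that of $S^1\times\CP^n$, the real locus of $S^2\times\mathbb{HP}^n$. Hence being a real locus is not a property of mod $2$ cohomology. Our argument gives no explicit bound for $n$; for $n=1$ the lens space is a real locus by Olbermann's theorem \cite{O}.

The fundamental group on its own imposes no restriction. The next result answers a question raised in \cite[Section 1]{PS}.

\begin{prop}\label{prop:two}
Every connected CW complex of dimension at most two is a real locus.
\end{prop}

The two parts of condition (2) have different origins. The first is the main step of the paper, and the induction which proves it runs through the $2$-local finite groups of Broto, Levi and Oliver (see Section \ref{sect:lannes}).

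\begin{thm}\label{thm:four}
If the classifying space of a $2$-local finite group is a real locus, then its Sylow subgroup is elementary abelian.
\end{thm}

The involution of $X$ acts on $\map(B\Z/4,X)$ in two ways, according to whether or not it is composed with the inversion of $\Z/4$. We show that the twisted action makes each component a conjugation space, to which induction applies. If the real locus of $X$ has an element of order four, the untwisted action then forces it to contain arbitrarily large cyclic $2$-groups.

The second obstruction does not involve the involution.

\begin{thm}\label{thm:higher}
Let $Y$ be a connected $\pi$-finite space such that $\pi_mY$ has even order for some $m\geq2$. Then $\Phi H^*Y$ is not the cohomology of a space.
\end{thm}

The use of Lannes' mapping space theorem and of polynomial functors in non-realization problems comes from the work on Kuhn's conjectures \cite{K,DG,GS,NGPS}. The fact that mapping spaces inherit even cohomology is exploited in \cite{KW,DL}. The description of conjugation spaces by the Singer functor is given in \cite{PRS}, where it is attributed to Lannes.

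Sections \ref{sect:conj} and \ref{sect:lannes} collect the background. Section \ref{sect:map} studies mapping spaces into conjugation spaces, and this is applied in Section \ref{sect:four} to prove Theorem \ref{thm:four}. Theorem \ref{thm:higher} is proved in Section \ref{sect:poly}. The remaining statements are established in Section \ref{sect:approx}.

\section{Conjugation spaces and the Singer functor}\label{sect:conj}

For a $C$-space $X$, write $X_{hC}$ for the Borel construction, $X^{hC}$ for the homotopy fixed points and $H^*_CX=H^*X_{hC}$. This is an algebra over $H^*BC=\F[t]$. The Gysin sequence shows that $H^*_CX\to H^*X$ is onto if and only if $t$ is a non-zero-divisor, in which case $H^*X=H^*_CX/t$.

\begin{defi}\cite{HHP}
A $C$-space $X$ is a \emph{conjugation space} if $H^{\mathrm{odd}}X=0$ and there are additive isomorphisms $\kappa\colon H^{2n}X\to H^nX^C$ and additive sections $\sigma\colon H^{2n}X\to H^{2n}_CX$ such that $\sigma(x)$ restricts in $H^*_CX^C=\F[t]\otimes H^*X^C$ to $t^n\otimes\kappa(x)$ plus terms of lower degree in $t$.
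\end{defi}

For an unstable module $M$ and $x\in M^n$, set
\[
\St(x)=\sum_i t^{n-i}\otimes\Sq^ix\ \in\ \F[t]\otimes M .
\]
The Singer construction $RM$ is the $\F[t]$-submodule generated by these elements \cite{LZ}. It is an unstable submodule, free over $\F[t]$ on the image under $\St$ of a basis of $M$. The functor $R$ is exact, $RM/t\cong\Phi M$, and $\St$ is multiplicative.

\begin{defi}
A \emph{conjugation datum} on a space $Y$ is an equivariant map $EC\times Y\to X$, where $C$ acts trivially on $Y$, such that $H^*_CX\to\F[t]\otimes H^*Y$ is injective with image $RH^*Y$.
\end{defi}

For such a datum, reduction modulo $t$ gives a natural isomorphism $H^*X\cong\Phi H^*Y$, under which $H^*X\to H^*Y$ sends $\Phi y$ to $y^2$.

\begin{prop}\cite{FP,PRS}\label{prop:crit}
A $C$-space $X$ is a conjugation space if and only if $EC\times X^C\to X$ is a conjugation datum.
\end{prop}

\begin{proof}
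If $X$ is a conjugation space, then $H^*_CX$ is free over $\F[t]$ on the image of a basis under $\sigma$, and $\sigma(x)$ restricts to $\St(\kappa x)$ by \cite{FP}. Conversely, a datum gives $H^*X\cong\Phi H^*X^C$, and $\St$ provides $\sigma$.
\end{proof}

\begin{lem}\label{lem:inv}
A space which admits a conjugation datum is a real locus. If $Y\to Y'$ is a mod $2$ equivalence, then $Y$ is a real locus if and only if $Y'$ is.
\end{lem}

\begin{proof}
Given a datum, the homotopy pushout of $Y\leftarrow EC\times Y\to EC\times X$ has fixed point set $Y$ and the Borel cohomology of $X$. It is therefore a conjugation space. A datum on $Y'$ restricts to one on $Y$. A datum $EC\times Y\to X$ gives one on $Y'$ by homotopy pushout along $EC\times Y\to EC\times Y'$.
\end{proof}

\begin{prop}\label{prop:exist}
If a group $K$ of odd order acts on an elementary abelian $2$-group $V$, then $B(V\rtimes K)$ is a real locus.
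\end{prop}

\begin{proof}
Let $C$ act on the bar construction $B\Z/2^\infty$ by inversion; the fixed point set is $B\Z/2$. The Borel construction is mod $2$ equivalent to $BO(2)$, whose cohomology restricts isomorphically onto $\F[t,s^2+st]=R\F[s]$. So $B\Z/2^\infty$ is a conjugation space, as are its finite powers \cite{HHP}.

Since $K$ has odd order, $V\cong L/2L$ for a $\Z_2[K]$-lattice $L$. Put $T=L\otimes\mathbb Q_2/\Z_2$. Then $EK\times_KBT$, with the involution induced by inversion, has fixed point set $EK\times_KBV$. Its Borel cohomology is $(RH^*BV)^K=R((H^*BV)^K)$, and Proposition \ref{prop:crit} applies.
\end{proof}

\section{Lannes' theory and $2$-local finite groups}\label{sect:lannes}

Let $V$ be an elementary abelian $2$-group. Lannes' functor $T_V$ is left adjoint to $H^*BV\otimes-$ on unstable modules. It is exact and commutes with tensor products and with $\Phi$ \cite{La,S}. Evaluation induces a map
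\[
\lambda\colon T_VH^*X\to H^*\map(BV,X).
\]
The functor $\Fix$ is left adjoint to $\F[t]\otimes-$, regarded as a functor to unstable $\F[t]$-modules. The inclusion $RM\subset\F[t]\otimes M$ is adjoint to an isomorphism
\begin{equation}\label{eq:fix}
\Fix\, RM\cong M
\end{equation}
(see \cite{P}). The Bousfield--Kan $2$-completion of $X$ is written $X^\wedge$. A \emph{finite $2$-space} is a $\pi$-finite space whose homotopy groups are $2$-groups.

\begin{thm}\cite[Sections 3.2--3.4 and 4.3]{La}\label{thm:lannes}
\begin{enumerate}
\item Suppose that $X$ is $2$-complete, that $H^*X$ and $T_VH^*X$ are of finite type, and that $T_VH^*X$ vanishes in degree one. Then $\lambda$ is an isomorphism and $\map(BV,X)$ is $2$-complete.
\item If $X$ is a finite $2$-space, then $\lambda$ is an isomorphism (see also \cite{M}).
\item Let $X$ be a $C$-space with $H^*X$ and $H^*X^C$ of finite type. If $\Fix\,H^*_CX\to H^*X^C$ is an isomorphism, then $(X^C)^\wedge\to(X^\wedge)^{hC}$ is an equivalence.
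\end{enumerate}
\end{thm}

A map $Y'\to Y$ is called \emph{finite} if $H^*Y'$ is a finitely generated $H^*Y$-module.

By a \emph{$2$-local finite group} we mean its classifying space in the sense of \cite{BLO1}. This is a connected $2$-complete space $Y$, equipped with a finite $2$-group $S$, its Sylow subgroup, and a map $BS\to Y$. For a finite group $G$, the space $BG^\wedge$ is an example, with $S$ a Sylow $2$-subgroup of $G$.

\begin{thm}\cite[Sections 4--6]{BLO1}\label{thm:blo}
Let $Y$ be a $2$-local finite group with Sylow subgroup $S$, and let $P$ be a finite $2$-group.
\begin{enumerate}
\item The ring $H^*Y$ is noetherian, and $BS\to Y$ is finite and injective in cohomology.
\item Every map $BP\to Y$ is induced, up to homotopy, by a homomorphism $P\to S$. The map is null only if the homomorphism is trivial.
\item Each component of $\map(BP,Y)$ is a $2$-local finite group, and its evaluation map to $Y$ is finite. For each $V$, the map $\lambda$ is an isomorphism for $Y$.
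\item Suppose that $S=V$ is elementary abelian. The homotopy classes of finite maps $BV\to Y$ form one orbit under $\GL(V)$. The stabilizer $W$ of the Sylow map has odd order, and $H^*Y=(H^*BV)^W$. The component of the Sylow map is equivalent to $BV$, with evaluation corresponding to the Sylow map and $W$ acting in the standard way.
\end{enumerate}
\end{thm}

Part (4) is the case of the preceding ones in which the fusion system is that of $V\rtimes W$. Note also that a finite map $BP\to Y$ comes from an injective homomorphism $P\to S$, since the trivial map $B\Z/2\to Y$ is not finite.

\begin{lem}\label{lem:cover}
Let $Y\to\widetilde Y\to B\Z/2$ be a fibre sequence with $Y$ connected. Then $Y$ is a $2$-local finite group if and only if $\widetilde Y$ is.
\end{lem}

\begin{proof}
Connected covering spaces of $2$-local finite groups are $2$-local finite groups, by \cite[Theorem A]{BCGLO}.

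Conversely, let $Y$ be a $2$-local finite group. Then $\widetilde Y$ is $2$-complete by the fibre lemma \cite[II.5]{BK}, so it is the classifying space of a $2$-local compact group by \cite[Theorem A]{BLO3}. If its Sylow subgroup were infinite, there would be a map $B\Z/2^\infty\to\widetilde Y$ essential on $B\Z/2$ \cite[Theorem 6.3]{BLO2}. This map would lift to $Y$. By Theorem \ref{thm:blo}(2), the Sylow subgroup of $Y$ would then contain $\Z/2^k$ for all $k$, which is impossible.
\end{proof}

\begin{lem}\label{lem:chain}
In a sequence $\cdots\to Y_2\to Y_1\to Y_0$ of finite maps between $2$-local finite groups, all but finitely many maps are equivalences.
\end{lem}

\begin{proof}
The maps are covered, up to homotopy, by injections $S_{n+1}\to S_n$ of Sylow subgroups. These are isomorphisms for $n\geq N$, say. The $H^*Y_n$ with $n\geq N$ then form an increasing chain of submodules of the noetherian $H^*Y_N$-module $H^*BS_N$. The chain stabilizes, and a mod $2$ equivalence of $2$-complete spaces is an equivalence.
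\end{proof}

\section{Mapping spaces into a conjugation space}\label{sect:map}

\begin{defi}
A $C$-space $X$ is \emph{admissible} if it is $2$-complete, $X^{hC}$ is a $2$-local finite group, and the evaluation $EC\times X^{hC}\to X$ is a conjugation datum. We then call $X^{hC}$ its real locus.
\end{defi}

An admissible space is simply connected, since it is connected and $2$-complete with $H^1X=0$. Admissibility is invariant under equivariant maps which are weak equivalences of the underlying spaces.

\begin{lem}\label{lem:complete}
If $X$ is a conjugation space and $X^C$ is a $2$-local finite group, then $X^\wedge$ is admissible, with real locus $X^C$.
\end{lem}

\begin{proof}
Since $X$ is connected and $H^1X=0$, the map $X\to X^\wedge$ is a mod $2$ equivalence and $X^\wedge$ is $2$-complete \cite[VII.3]{BK}. By Proposition \ref{prop:crit}, (\ref{eq:fix}) and Theorem \ref{thm:lannes}(3), the map $X^C\to(X^\wedge)^{hC}$ is an equivalence.
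\end{proof}

If $N$ is an unstable $\F[t]$-module, then $T_VN$ is a module over $T_V\F[t]=\prod_{\varphi\colon V\to C}\F[t]$. Write $(T_VN)_0$ for the factor indexed by the trivial homomorphism.

\begin{lem}\label{lem:TR}
For an unstable module $M$, the submodules $(T_VRM)_0$ and $RT_VM$ of $\F[t]\otimes T_VM$ are equal.
\end{lem}

\begin{proof}
The first is a submodule because $T_V$ is exact. As $\St$ is multiplicative, the unit $M\to H^*BV\otimes T_VM$ carries $RM$ into $H^*BV\otimes RT_VM$. By adjunction, $(T_VRM)_0\subset RT_VM$. Modulo $t$, this inclusion is the canonical isomorphism $T_V\Phi M\to\Phi T_VM$. The graded Nakayama lemma completes the proof.
\end{proof}

\begin{prop}\label{prop:mapV}
Let $X$ be admissible with real locus $Y$. The map $\map(BV,Y)\to\map(BV,X)$ is bijective on components. Each component of the target is admissible, with real locus the corresponding component of the source.
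\end{prop}

\begin{proof}
Put $M=H^*Y$, so that $T_VM=H^*\map(BV,Y)$ is of finite type. The algebra $T_VH^*X\cong\Phi T_VM$ is of finite type and concentrated in even degrees, so Theorem \ref{thm:lannes}(1) applies to $X$.

The evaluation $BV\times\map(BV,X)_{hC}\to X_{hC}$ is a map over $BC$. By Lemma \ref{lem:TR} it induces an $\F[t]$-linear map
\[
RT_VM=(T_VH^*_CX)_0\longrightarrow H^*_C\map(BV,X).
\]
Its composite with restriction to $H^*\map(BV,X)$ is reduction modulo $t$ followed by the isomorphism $\lambda$. Hence both sides are free over $\F[t]$ and the map is an isomorphism. By naturality, its composite with restriction to $BC\times\map(BV,Y)$ is the inclusion of $RT_VM$ in $\F[t]\otimes T_VM$.

Since $\map(BV,X)^{hC}=\map(BV,Y)$, this gives the required conjugation datum. In degree zero it gives the bijection on components. The real loci are $2$-local finite groups by Theorem \ref{thm:blo}(3).
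\end{proof}

\begin{nota}
Write $O(2)=S^1\rtimes C$, where $\tau$ acts on $S^1$ by inversion, and let $\mu_n\subset S^1$ be the subgroup of order $n$. Write $H^*B\mu_2=\F[s]$.
\end{nota}

\begin{prop}\label{prop:circle}
Let $X$ be an $O(2)$-space which is admissible as a $C$-space, with real locus $Y$. Then each component of $X^{h\mu_2}$ is $C$-stable and admissible, and the map from its real locus to $Y$ is finite.
\end{prop}

\begin{proof}
Replacing $X$ by $\map(EO(2),X)$, we may assume that $X$ is a conjugation space with $X^C=Y$. The space $\widetilde X=S^\infty\times_{S^1}X$ carries the involution $[z,x]\mapsto[\bar z,\tau x]$, with fixed point set $\widetilde Y=Y_{h\mu_2}$. It is a conjugation space by \cite[Theorem 7.5]{HHP}. (The skeleta of $\CP^\infty$ filter it with quotients $S^{\mathbb C^n}\wedge X_+$.)

By Lemmas \ref{lem:cover} and \ref{lem:complete}, $\widetilde X^\wedge$ is admissible with real locus $\widetilde Y$. Likewise $B=(\CP^\infty)^\wedge$ is admissible with real locus $B\mu_2$. By the fibre lemma, there is an equivariant fibre sequence $X\to\widetilde X^\wedge\to B$.

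Let $B'$ be the component of the inclusion $\iota\colon B\mu_2\to B$ in $\map(B\mu_2,B)$, and let $X'$ be its preimage in $\map(B\mu_2,\widetilde X^\wedge)$. The point $\iota$ is fixed by $C$. The homotopy fibre $F$ of $X'\to B'$ over $\iota$ is the space of lifts of $\iota$, which is $X^{h\mu_2}$ as a $C$-space.

By Proposition \ref{prop:mapV}, $B'$ and the components of $X'$ are admissible. In particular $B'\simeq K(\Z_2,2)$ and $H^*_CB'=\F[t,\St(s)]$. The components of $F$ therefore correspond to those of $X'$, and they are $2$-complete. Taking homotopy fixed points gives a fibre sequence
\[
F^{hC}=Y^{h\mu_2}\longrightarrow Y'\longrightarrow\map(B\mu_2,B\mu_2)_{\mathrm{id}}\simeq B\mu_2,
\]
where $Y'=(X')^{hC}$ is a union of components of $\map(B\mu_2,\widetilde Y)$. The action of $B\mu_2$ by translation on the source splits this sequence. Thus $H^*Y'=\F[s]\otimes H^*F^{hC}$.

The map $F_{hC}\to X'_{hC}$ is pulled back from the section $BC\to B'_{hC}$ defined by $\iota$. The fibre of this section is $K(\Z_2,1)$, a mod $2$ cohomology circle. Its Euler class generates the kernel of $H^*_CB'\to H^*BC$, so it is $\St(s)$. This class is a non-zero-divisor in $RH^*Y'$. The Gysin sequence and the exactness of $R$ now give
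\[
H^*_CF=RH^*Y'/\St(s)=R(H^*Y'/s)=RH^*F^{hC}.
\]
These identifications are induced by restriction, so $EC\times F^{hC}\to F$ is a conjugation datum.

The components of $F^{hC}$ are double covers of those of $Y'$, hence $2$-local finite groups by Lemma \ref{lem:cover}. Finally, the composite $F^{hC}\to Y'\to\widetilde Y$ is finite and factors through $F^{hC}\to Y$, so the latter map is finite.
\end{proof}

Let $\nu$ be the inversion of the topological abelian group $B\mu_4$. For a $C$-space $X$, the \emph{untwisted} action on $\map(B\mu_4,X)$ is $f\mapsto\tau f$, and the \emph{twisted} action is $f\mapsto\tau f\nu$. Evaluation at the identity element is equivariant for both.

\begin{cor}\label{cor:mu4}
Let $X$ be admissible with real locus $Y$. Every component of $\map(B\mu_4,X)$ is stable under the twisted action and is admissible for it. Evaluation induces a finite map from its real locus to $Y$.
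\end{cor}

\begin{proof}
Let $O(2)$ act on $X$ through its quotient $C$. Then $X^{h\mu_2}$ has an action of $O(2)/\mu_2\cong O(2)$. As a $C$-space it is equivalent to $\map(B\mu_2,X)$, because $C$ centralizes $\mu_2$. By Proposition \ref{prop:mapV}, its components are stable under $O(2)/\mu_2$ and admissible. Their real loci map finitely to $Y$ by Theorem \ref{thm:blo}(3).

Apply Proposition \ref{prop:circle} to each of these components. This gives the result, since $(X^{h\mu_2})^{h(\mu_4/\mu_2)}\simeq X^{h\mu_4}$ is $\map(B\mu_4,X)$ with the twisted action.
\end{proof}

\section{Proof of Theorem \ref{thm:four}}\label{sect:four}

Let $X$ be admissible, with real locus $Y$, and suppose that the Sylow subgroup $S$ of $Y$ has an element of order four.

\begin{nota}
Choose an injection $\mu_4\to S$, and write $g$ both for the induced map $B\mu_4\to Y$ and for its composite with $Y\to X$. Let $X_g$ be the component of $g$ in $\map(B\mu_4,X)$. Let $Y_1$ be the real locus of $X_g$ for the twisted action, and $e\colon Y_1\to Y$ the finite map of Corollary \ref{cor:mu4}.
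\end{nota}

The evaluation $X_g\to X$ induces $\Phi(e^*)$ in cohomology, so it is finite. Since $g$ factors through $X^{hC}$, the component $X_g$ is also stable under the untwisted action, and $g$ is a homotopy fixed point for that action. As $X_g$ is stable under both actions, it contains $g\nu$. The restriction of $g\colon B\mu_4\to X$ to $B\mu_2$ is essential, by Theorem \ref{thm:blo}(2) and Proposition \ref{prop:mapV}.

\begin{lem}\label{lem:notequiv}
The map $e\colon Y_1\to Y$ is not an equivalence.
\end{lem}

\begin{proof}
Suppose that it is. Then $X_g\to X$ is a mod $2$ equivalence of $2$-complete spaces, hence an equivalence. Taking homotopy fixed points for the untwisted action gives an equivalence $\mathrm{ev}\colon\mathcal Y\to Y$, where $\mathcal Y$ is the union of the components of $\map(B\mu_4,Y)$ which map to $X_g$. So $\mathcal Y$ is connected. It contains $g$ and $g\nu$, which are therefore homotopic as maps to $Y$.

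Consider the two maps $B\mu_4\to\mathcal Y$ adjoint to
\[
(b,b')\mapsto g(bb')\qquad\text{and}\qquad(b,b')\mapsto g(b^{-1}b').
\]
Their composites with $\mathrm{ev}$ are $g$ and $g\nu$, so they are homotopic. Restricting the adjoints to the diagonal shows that $b\mapsto g(b^2)$ is a null map $B\mu_4\to Y$. This map is induced by a non-trivial homomorphism $\mu_4\to S$, contrary to Theorem \ref{thm:blo}(2).
\end{proof}

\begin{lem}\label{lem:again}
The Sylow subgroup of $Y_1$ has an element of order four.
\end{lem}

\begin{proof}
Suppose that it is an elementary abelian group $V$, and let $W\subset\GL(V)$ be as in Theorem \ref{thm:blo}(4). We shall embed $\Z/2^k$ in $S$ for every $k$, which is absurd.

\smallskip
\emph{Step 1: a torus in $X_g$.} Let $\T$ be the component of $\map(BV,X_g)$ which contains $BV\to Y_1\to X_g$. Apply Proposition \ref{prop:mapV} to $X_g$ with its twisted action. It shows that $\T$ is simply connected and $2$-complete, with $H^*\T\cong\Phi H^*BV$. Hence $\T\simeq K(L,2)$ for a finitely generated free $\Z_2$-module $L$.

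A map $BV\to Y_1$ is finite if and only if its composite to $X_g$ is finite, because $H^*X_g\to H^*Y_1$ sends $\Phi y$ to $y^2$. So $\GL(V)$ permutes transitively the components of $\map(BV,X_g)$ consisting of finite maps, and the stabilizer of $\T$ is $W$. By naturality, evaluation identifies $H^*X_g$ with $(H^*\T)^W$. Consequently $\T\to X_g$ is finite and $\T_{hW}\to X_g$ is a mod $2$ equivalence.

From now on, $C$ acts on $X_g$ by the \emph{untwisted} action. Then $\GL(V)\times C$ acts on $\map(BV,X_g)$ and preserves the set of finite maps. The stabilizer $\widetilde W$ of $\T$ is therefore an extension
\[
1\to W\to\widetilde W\to C\to1,
\]
and $\T\to X_g$ is equivariant with respect to $\widetilde W\to C$. As $W$ has odd order, $\tau$ lifts to an involution $\tilde\tau\in\widetilde W$.

\smallskip
\emph{Step 2: $L^{\tilde\tau}\neq0$.} The connected group $B\mu_4$ acts on $X_g$ by translation of the source. It thus acts on $\T$, and this action commutes with $\widetilde W$. The orbit maps $B\mu_4\to\T$ are all homotopic, so they define a $\widetilde W$-invariant class
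\[
\gamma\in H^2(B\mu_4;L)=L/4L.
\]
The composite of an orbit map with $\T\to X_g\to X$ is homotopic to $g$, which is essential on $B\mu_2$. So $\gamma$ has non-zero image in $H^2(B\mu_2;L)=L/2L$, and $\gamma\neq-\gamma$. It follows that $\tilde\tau$ does not act on $L$ as $-1$. Since $L$ is torsion free, $L^{\tilde\tau}\neq0$.

\smallskip
\emph{Step 3: $\tilde\tau$ has a homotopy fixed point on $\T$.} The obstruction to a section of $\T_{h\widetilde W}\to B\widetilde W$ is a class $\theta\in H^3(\widetilde W;L)$, whose pullback to $\T_{h\widetilde W}$ is zero. Since $W$ has odd order, $L^W$ is a direct summand of the $\widetilde W$-module $L$, and
\[
H^3(C;L^W)\longrightarrow H^3(\widetilde W;L)
\]
is an isomorphism. Let $\theta_0$ correspond to $\theta$. Then $\theta_0$ vanishes in $H^3(\T_{h\widetilde W};L^W)$.

The map $\T_{h\widetilde W}\to(X_g)_{hC}$ lies over $BC$ and is a mod $2$ equivalence on fibres. It therefore induces an isomorphism on cohomology with coefficients in $L^W$, so $\theta_0$ vanishes on $(X_g)_{hC}$. But $g$ provides a section of $(X_g)_{hC}\to BC$. Hence $\theta_0=0$ and $\theta=0$.

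\smallskip
\emph{Step 4: large cyclic subgroups.} By Step 3, the space $\T^{h\tilde\tau}$ is non-empty. The universal cover of any of its components is $K(L^{\tilde\tau},2)$, and it maps to $\T$ by the inclusion $L^{\tilde\tau}\subset L$. By Step 2 there is an element $\ell\in L^{\tilde\tau}\setminus2L$. For each $k\geq1$, its class in $L^{\tilde\tau}/2^k=H^2(B\Z/2^k;L^{\tilde\tau})$ defines a map
\[
B\Z/2^k\longrightarrow\T^{h\tilde\tau}\longrightarrow(X_g)^{hC}\longrightarrow X^{hC}=Y.
\]
Its composite with $Y\to X$ is the composite $B\Z/2^k\to\T\to X_g\to X$. Each of these three maps is finite, the first because $\ell\notin2L$. So $B\Z/2^k\to Y$ is finite, and $\Z/2^k$ embeds in $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
By Lemma \ref{lem:complete}, the given $2$-local finite group $Y$ is the real locus of an admissible space $X$. Suppose that its Sylow subgroup has an element of order four. By Corollary \ref{cor:mu4} and Lemma \ref{lem:again}, the space $X_g$ with its twisted action satisfies the same hypotheses as $X$. Iteration gives an infinite sequence $\cdots\to Y_2\to Y_1\to Y$ of finite maps of $2$-local finite groups. None of them is an equivalence, by Lemma \ref{lem:notequiv}. This contradicts Lemma \ref{lem:chain}.
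\end{proof}

\begin{rmq}
If $Y$ is the classifying space of a finite $2$-group, then so are all the real loci which occur in the proof. In that case $W$ is trivial, and Theorem \ref{thm:blo} and Lemma \ref{lem:cover} reduce to standard facts about finite $2$-groups.
\end{rmq}

\section{Using polynomial functors}\label{sect:poly}

This section proves Theorem \ref{thm:higher}. The algebraic input is the well-known fact that non-constant polynomial functors on $\F$-vector spaces do not lift to characteristic zero.

\begin{lem}\label{lem:nolift}
Let $F$ be a functor from finite-dimensional $\F$-vector spaces to finitely generated free $\Z_2$-modules. If the rank of $F(V)$ is bounded by a polynomial in $\dim V$, then $F$ is constant.
\end{lem}

\begin{proof}
Let $c_k$ be the rank of the cross-effect $\mathrm{cr}_kF(\F,\dots,\F)$. The rank of $F(\F^d)$ is $\sum_k\binom dkc_k$, so $c_k=0$ for large $k$. If $F$ is not constant, let $k\geq1$ be maximal with $c_k\neq0$. Then the functor $V\mapsto\mathrm{cr}_kF(V,\F,\dots,\F)$ is additive and non-zero. Its values are killed by $2$, since $\mathrm{id}_V+\mathrm{id}_V=0$. But they are submodules of free $\Z_2$-modules, a contradiction.
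\end{proof}

Let $Y$ be as in Theorem \ref{thm:higher}. Fibrewise completion over $B\pi_1Y$ does not change $H^*Y$, so we may assume that $\pi_j:=\pi_jY$ is a $2$-group for all $j\geq2$. Let $m\geq2$ be maximal with $\pi_m\neq0$.

\begin{nota}
Put $G=\pi_1Y$, and let $E\to Y$ be the covering which corresponds to a Sylow $2$-subgroup $S$ of $G$. For a connected space $Z$, write $Z_V$ for the component of the constant maps in $\map(BV,Z)$. Put $d=\dim V$.
\end{nota}

\begin{lem}\label{lem:compare}
The map $\lambda\colon T_VH^*Y\to H^*\map(BV,Y)$ is an isomorphism. The same holds for every connected $\pi$-finite space whose higher homotopy groups are $2$-groups.
\end{lem}

\begin{proof}
If $p\colon A\to B$ is a finite covering whose fibres have odd cardinality, then $H^*B$ is the equalizer of $H^*A\rightrightarrows H^*(A\times_BA)$. Indeed, $p^*$ is injective by the transfer, and $p_1^*x=p_2^*x$ implies $p^*p_!x=p_{1!}p_2^*x=p_{1!}p_1^*x=x$.

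This applies to $E\to Y$. It also applies to $\map(BV,E)\to\map(BV,Y)$, whose fibres are fixed sets of actions of $V$ on $G/S$. Now $E$ and $E\times_YE$ are finite $2$-spaces and $T_V$ is exact, so the result follows from Theorem \ref{thm:lannes}(2). Only the stated properties of $Y$ have been used.
\end{proof}

\begin{lem}\label{lem:growth}
For each $n$, the dimension of $H^nY_V$ is bounded by a polynomial in $d$. For some $n$, this dimension is not constant.
\end{lem}

\begin{proof}
The covering $E_V\to Y_V$ has odd degree, so $H^*Y_V\subset H^*E_V$. The space $E_V$ is a connected finite $2$-space with homotopy in degrees at most $m$. The Postnikov tower of $E$ gives
\[
|\pi_iE_V|\leq|S|\prod_{2\leq j\leq m}|H^{j-i}(BV;\pi_j)|,
\]
so $a_i=\log_2|\pi_iE_V|$ is bounded by a polynomial in $d$. Refine the Postnikov tower of $E_V$ into principal fibrations with fibres $K(\Z/2,i)$. The Serre spectral sequence bounds $\dim H^nE_V$ by $\dim H^n\prod_iK(\Z/2,i)^{a_i}$, which is a polynomial in the $a_i$. This proves the first statement.

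Suppose that $\dim H^nY_V$ is constant for every $n$. As $Y$ is a retract of $Y_V$, the map $Y\to Y_V$ is then a mod $2$ equivalence. By Lemma \ref{lem:compare} in degree zero, $[B\mu_2,Y]\to[B\mu_2,Y_V]$ is bijective. Put $B=BV\times B\mu_2$. The number of classes in $[B,Y]$ which are null on $BV$ is therefore independent of $V$.

We count such classes using the fibration $K(\pi_m,m)\to Y\to P$, where $P$ is the previous Postnikov section. The non-empty fibres of $H^m(B;\pi_m)\to[B,Y]$ are the orbits of the fundamental group of $\map(B,P)$ at the constant map. This group has order at most
\[
|G|\prod_{2\leq j<m}|H^{j-1}(B;\pi_j)|=2^{O(d^{m-2})}.
\]
On the other hand, $H^m(B,BV;\Z/2)$ has dimension $\binom{d+m-1}{m-1}$. The group $H^m(B,BV;\Z/2^k)$ has the same order for every $k\geq1$, because the reduced integral cohomology of $B$ is killed by $2$. So at least $2^{\binom{d+m-1}{m-1}}$ elements of $H^m(B;\pi_m)$ vanish on $BV$. Their images in $[B,Y]$ are null on $BV$, and the number of these images tends to infinity with $d$. This is a contradiction.
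\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Suppose that $H^*X\cong\Phi H^*Y$ as unstable algebras. Since $H^1X=0$, we may take $X$ to be $2$-complete. By Lemma \ref{lem:compare},
\[
T_VH^*X\cong\Phi H^*\map(BV,Y),
\]
which is of finite type and concentrated in even degrees. Theorem \ref{thm:lannes}(1) gives $H^*X_V\cong\Phi H^*Y_V$. As this algebra is even, $H^{2n}(X_V;\Z_2)$ is a free $\Z_2$-module of rank $\dim H^nY_V$. It is also a functor of $V$. Lemmas \ref{lem:nolift} and \ref{lem:growth} now contradict one another.
\end{proof}

\section{Finite approximations and the proof of Theorem \ref{thm:main}}\label{sect:approx}

The passage from condition (4) to condition (1) is a compactness argument. It uses a standard fact of profinite homotopy theory (compare \cite[Section 3.4]{Lu}).

\begin{lem}\label{lem:limit}
Let $Q$ be the limit of a tower $(Q_k)$ of fibrations between connected finite $2$-spaces. If $\colim H^*Q_k$ is of finite type and vanishes in degree one, then it maps isomorphically to $H^*Q$.
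\end{lem}

\begin{proof}
One has $\pi_iQ=\lim\pi_iQ_k$. The pro-$2$-group $\pi_1Q$ has no continuous quotient of order two, so it is trivial. We may thus replace the $Q_k$ by their universal covers.

Let $i\geq2$, and suppose that the $(i-1)$-connected covers $Q_k\langle i-1\rangle$ have colimit cohomology of finite type. Then $\pi_iQ$ has finitely many continuous homomorphisms to $\Z/2$, so it is a finitely generated $\Z_2$-module. It follows that, for $j\geq1$, the map
\[
\colim H^*K(\pi_iQ_k,j)\to H^*K(\pi_iQ,j)
\]
is an isomorphism of algebras of finite type. The Serre spectral sequences of
\[
K(\pi_iQ_k,i-1)\to Q_k\langle i\rangle\to Q_k\langle i-1\rangle
\]
show that the hypothesis passes to the $i$-connected covers. The displayed isomorphism therefore holds for all $i$. The lemma follows by comparing Serre spectral sequences up the Postnikov tower.
\end{proof}

\begin{prop}\label{prop:compact}
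Let $Y$ be a connected $\pi$-finite space. Suppose that for every $n$ there is an $n$-connected map $Y_n\to Y$ from a real locus. Then $Y$ is a real locus.
\end{prop}

\begin{proof}
Choose conjugation data $EC\times Y_n\to X_n$. Put $B=BC\times Y$ and $K=RH^*Y\subset H^*B$. Let $Z_n$ be the homotopy pushout of
\[
B\longleftarrow BC\times Y_n\longrightarrow(X_n)_{hC}.
\]
It is a space under $B$ and over $BC$. For $i<n$, the map $H^iZ_n\to H^iB$ is injective with image $K^i$.

We construct a tower of connected finite $2$-spaces $Q_k$ under $B$, and infinite sets $I_0\supset I_1\supset\cdots$, such that $B\to Q_k$ factors through $Z_n$ for $n\in I_k$. Start with $Q_0=BC$.

Given $Q_{k-1}$, choose bases of the kernel of $H^iQ_{k-1}\to H^iB$ and of $K^i$, for $1\leq i\leq k$. The first bases define a map from $Q_{k-1}$ to a product of Eilenberg--MacLane spaces. Let $Q_k$ be the product of its homotopy fibre with one factor $K(\Z/2,i)$ for each chosen basis element of $K^i$. For $n\in I_{k-1}$ with $n>k$, the kernel classes vanish on $Z_n$. So $Z_n\to Q_{k-1}$ lifts to $Q_k$, in such a way that the new factors represent the chosen elements of $K$.

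The map $B\to Q_{k-1}$ has only finitely many vertical homotopy classes of lifts to $Q_k$. Hence infinitely many $n$ give the same class. These $n$ form $I_k$, and a representative of the class is the map $B\to Q_k$.

The image of $H^*Q_k$ in $H^*B$ lies in $K$, because $I_k$ is infinite. By construction, $\colim H^*Q_k\cong K$. Let $Z=\lim Q_k$, and let $X$ be the double cover of $Z$ classified by $Z\to BC$. Then $X$ is the limit of the double covers of the $Q_k$. Their colimit cohomology is $K/t=\Phi H^*Y$, by the Gysin sequence. Lemma \ref{lem:limit} gives $H^*X\cong K/t$, and hence $H^*_CX=H^*Z\cong K$.

The map $B\to Z$ thus lifts to a conjugation datum $EC\times Y\to X$, and Lemma \ref{lem:inv} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $G=\pi_1Y$.

Assume (1). Then $\Phi H^*Y$ is the cohomology of a space, so the higher homotopy groups of $Y$ have odd order by Theorem \ref{thm:higher}. The maps $Y\to BG\to BG^\wedge$ are then mod $2$ equivalences. By Lemma \ref{lem:inv}, $BG^\wedge$ is a real locus, and Theorem \ref{thm:four} gives (2).

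Assume (2). Then $Y\to BG$ is a mod $2$ equivalence, and a Sylow $2$-subgroup $V$ of $G$ is elementary abelian. By Swan's theorem \cite{Sw}, the map $BN_G(V)\to BG$ is a mod $2$ equivalence. By the Schur--Zassenhaus theorem, $N_G(V)=V\rtimes K$ with $K$ of odd order. This gives (3).

Condition (3) implies (1) by Proposition \ref{prop:exist} and Lemma \ref{lem:inv}. Finally, (1) clearly implies (4), and the converse is Proposition \ref{prop:compact}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lens}]
The map $S^{2n+1}/(\Z/4)\to B\Z/4$ is $(2n+1)$-connected, and $B\Z/4$ does not satisfy condition (4) of Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
We may assume that the complex $Y$ has one vertex. Let $Y_0$ be the union of the $1$-skeleton and of a set of $2$-cells whose mod $2$ boundaries form a basis of the image of the cellular boundary map. Then $H_1(Y_0;\F)=H_1(Y;\F)$ and $H_2(Y_0;\F)=0$. So there is a mod $2$ equivalence from a wedge of circles to $Y_0$. This wedge is the fixed point set of a wedge of copies of $\CP^1$. Gluing the latter to $Y_0$ gives a conjugation space $X_0$ with fixed point set $Y_0$.

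Attach free orbits of $2$-cells to $X_0$ to obtain a simply connected space $X_1$. Since $H_1(X_0;\F)=0$, the map $H_2(X_1;\F)\to H_2(X_1,X_0;\F)$ is onto. By the Hurewicz theorem, one cell in each new orbit is the image of a spherical class. Attach free orbits of $3$-cells along these classes. The result is a simply connected $C$-space $X_2$ with fixed point set $Y_0$, and $X_0\to X_2$ is a mod $2$ equivalence. So $X_2$ is a conjugation space.

Each remaining $2$-cell of $Y$ is attached along an element $w\in\pi_1Y_0$ which vanishes in $H_1(Y_0;\F)$. Such an element is a product of squares $g_1^2\cdots g_k^2$. As $X_2$ is simply connected, each loop $g_i$ extends to an equivariant map $\CP^1\to X_2$. As in \cite{PS}, precompose with the Hopf map $S(\mathbb C^2)\to\CP^1$, which has degree two on fixed points. The sphere $S(\mathbb C^2)$ is an equivariant suspension, so these composites can be added. Their sum is an equivariant map $S(\mathbb C^2)\to X_2$ which restricts to $w$ on fixed points.

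Attach the unit disc of $\mathbb C^2$ along each of these maps. This gives a conjugation space \cite[Section 5.1]{HHP}, whose fixed point set is homotopy equivalent to $Y$.
\end{proof}

\begin{thebibliography}{BCGLO}

\bibitem[BCGLO]{BCGLO} C. Broto, N. Castellana, J. Grodal, R. Levi and B. Oliver, \emph{Extensions of $p$-local finite groups}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3791--3858.

\bibitem[BK72]{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[BLO03]{BLO1} C. Broto, R. Levi and B. Oliver, \emph{The homotopy theory of fusion systems}, J. Amer. Math. Soc. \textbf{16} (2003), 779--856.

\bibitem[BLO07]{BLO2} C. Broto, R. Levi and B. Oliver, \emph{Discrete models for the $p$-local homotopy theory of compact Lie groups and $p$-compact groups}, Geom. Topol. \textbf{11} (2007), 315--427.

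\bibitem[BLO14]{BLO3} C. Broto, R. Levi and B. Oliver, \emph{An algebraic model for finite loop spaces}, Algebr. Geom. Topol. \textbf{14} (2014), 2915--2981.

\bibitem[DG03]{DG} F.-X. Dehon and G. Gaudens, \emph{Espaces profinis et probl\`emes de r\'ealisabilit\'e}, Algebr. Geom. Topol. \textbf{3} (2003), 399--433.

\bibitem[DL99]{DL} F.-X. Dehon and J. Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un groupe de Lie compact commutatif}, Publ. Math. IH\'ES \textbf{89} (1999), 127--177.

\bibitem[FP06]{FP} M. Franz and V. Puppe, \emph{Steenrod squares on conjugation spaces}, C. R. Math. Acad. Sci. Paris \textbf{342} (2006), 187--190.

\bibitem[GS13]{GS} G. Gaudens and L. Schwartz, \emph{Applications depuis $K(\Z/p,2)$ et une conjecture de N. Kuhn}, Ann. Inst. Fourier \textbf{63} (2013), 763--772.

\bibitem[HH11]{HH} I. Hambleton and J.-C. Hausmann, \emph{Conjugation spaces and $4$-manifolds}, Math. Z. \textbf{269} (2011), 521--541.

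\bibitem[HHP05]{HHP} J.-C. Hausmann, T. Holm and V. Puppe, \emph{Conjugation spaces}, Algebr. Geom. Topol. \textbf{5} (2005), 923--964.

\bibitem[K95]{K} N. J. Kuhn, \emph{On topologically realizing modules over the Steenrod algebra}, Ann. of Math. \textbf{141} (1995), 321--347.

\bibitem[KW96]{KW} N. J. Kuhn and M. Winstead, \emph{On the torsion in the cohomology of certain mapping spaces}, Topology \textbf{35} (1996), 875--881.

\bibitem[La92]{La} J. Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES \textbf{75} (1992), 135--244.

\bibitem[Lu11]{Lu} J. Lurie, \emph{Derived algebraic geometry XIII: Rational and $p$-adic homotopy theory}, preprint, 2011.

\bibitem[LZ87]{LZ} J. Lannes and S. Zarati, \emph{Sur les foncteurs d\'eriv\'es de la d\'estabilisation}, Math. Z. \textbf{194} (1987), 25--59.

\bibitem[M96]{M} F. Morel, \emph{Ensembles simpliciaux profinis et interpr\'etation g\'eom\'etrique du foncteur $T$}, Bull. Soc. Math. France \textbf{124} (1996), 347--373.

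\bibitem[NGPS]{NGPS} Nguyen The Cuong, G. Gaudens, G. Powell and L. Schwartz, \emph{On non-realization results and conjectures of N. Kuhn}, Fund. Math. \textbf{234} (2016), 139--161.

\bibitem[O08]{O} M. Olbermann, \emph{Conjugations on $6$-manifolds}, Math. Ann. \textbf{342} (2008), 255--271.

\bibitem[P12]{P} G. Powell, \emph{On unstable modules over the Dickson algebras, the Singer functors $R_s$ and the functors $\mathrm{Fix}_s$}, Algebr. Geom. Topol. \textbf{12} (2012), 2451--2491.

\bibitem[PRS21]{PRS} W. Pitsch, N. Ricka and J. Scherer, \emph{Conjugation spaces are cohomologically pure}, Proc. Lond. Math. Soc. \textbf{123} (2021), 313--344.

\bibitem[PS21]{PS} W. Pitsch and J. Scherer, \emph{Realizing doubles: a conjugation zoo}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{151} (2021), 509--524.

\bibitem[S94]{S} L. Schwartz, \emph{Unstable modules over the Steenrod algebra and Sullivan's fixed point set conjecture}, University of Chicago Press, 1994.

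\bibitem[Sw60]{Sw} R. G. Swan, \emph{The $p$-period of a finite group}, Illinois J. Math. \textbf{4} (1960), 341--346.

\end{thebibliography}

\end{document}
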